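# Systematic study of the $d=5$ Weinberg operator with broken symmetries at all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every loop order, which diagrams for the Weinberg operator can give the leading neutrino mass when a broken symmetry forbids the lower orders. We consider scalar and fermion mediators and keep every renormalizable term that the symmetry allows. The answer depends on the type of breaking. (1) If lepton number is broken spontaneously by one singlet, every diagram can be leading, including those usually discarded as divergent. (2) If a symmetry is broken by the terms of dimension three or less, a diagram without tadpoles or self-energies can be leading exactly when it has no loop subdiagram with three scalar legs and any fermion line that disconnects it divides the loops equally. (3) If it is broken by scalar masses alone, such a diagram can be leading exactly when it has no closed fermion loop with three or four vertices. For each admissible diagram we construct a model with a finite, non-zero amplitude. Of the twelve one-loop diagrams, the three mechanisms admit twelve, six and eleven, respectively.

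## 1 Introduction

Oscillation data show that at least two neutrinos are massive, and far lighter than all other fermions. For Majorana neutrinos, the new physics responsible is described at low energies by the Weinberg operator [1],

$$\delta\mathcal L=\tfrac12\,c_{\alpha\beta}\,(L_\alpha\cdot H)(L_\beta\cdot H)+\text{h.c.}\tag{1}$$

At tree level it arises from the type-I, II or III seesaw [2]. In radiative models [3] it first appears at $\ell\ge1$ loops, so the mediators can be light. This requires a reason for all contributions with fewer loops to be absent.

The question of which diagrams can be leading has been studied order by order:

1. At one loop, Bonnet, Hirsch, Ota and Winter [4] found twelve diagrams without self-energies. Four are irreducible. Three are finite extensions of the seesaws, and two of these were made leading by letting a Majorana mass break lepton number. The other five were classified as divergent corrections to a tree-level seesaw. The resulting list of six candidates is still in use [5].
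2. At two and three loops, Refs. [6, 7] concentrate on *genuine* diagrams, which need no broken symmetry. Apart from special cases, these have no loop that can be shrunk to a renormalizable vertex. The other diagrams were divided into finite ones, which a broken symmetry might make leading, and infinite ones, which were discarded. Of the 3269 three-loop topologies that admit the external legs of Eq. (1), only 44 are genuine without special choices of fields [7].
3. Individual models use broken symmetries to generate one vertex radiatively. This has been done for the triplet–Higgs coupling [8, 9], the triplet Yukawa coupling [10], and the linear, type-I and inverse seesaws [11–14]. Non-invertible selection rules have been used for the same purpose [15], and general model-building rules are given in Ref. [16].

To our knowledge, no criterion is known that decides which diagrams a broken symmetry can make leading. In this work we give such criteria, necessary and sufficient, for all loop orders at once.

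In Sec. 2 we state the results and derive a lower bound on the loop order. In Sec. 3 we prove the results, and in Sec. 4 we apply them at one loop. We conclude in Sec. 5. Field assignments, amplitudes and the list of soft terms are given in the appendices.

## 2 Systematic decomposition at $\ell$ loops

### 2.1 Diagrams and breaking mechanisms

A *diagram* $\Gamma$ is a connected graph with $\ell\ge1$ loops and external legs $L,L,H,H$. Its internal lines are scalars or fermions, and its vertices are Yukawa, cubic scalar or quartic scalar couplings. Each internal line stands for a sum over mass eigenstates before electroweak symmetry breaking, so mass insertions are not drawn.

A *subdiagram* is a connected set of vertices together with the lines between them. Its legs are the external legs attached to it and the lines that leave it. We call $\Gamma$ *proper* if it has no tadpoles or self-energies, that is, if every subdiagram has at least three legs.

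A *bridge* is a line whose removal disconnects $\Gamma$. In a proper diagram, each side of a bridge must hold two external legs. A bridge is therefore a scalar separating $LL|HH$ or a fermion separating $LH|LH$. There is at most one, since the part between two bridges would have only two legs.

Let $G$ be a compact symmetry group commuting with the Standard Model (SM) gauge group. We consider three ways of breaking it:

- **(S)** $G$ is exact, and is broken by vacuum expectation values (vevs) of gauge-singlet scalars.
- **(D3)** Terms of dimension four respect $G$. Terms of dimension three or less respect only a subgroup $K$.
- **(D2)** Terms of dimension three and four respect $G$. Terms of lower dimension respect only $K$.

The Lagrangian always contains every term that these rules allow, so it is closed under renormalization [17]. In (D2) and (D3) we make two further assumptions. No scalar is a singlet of both $K$ and the gauge group, since it would take a vev as in (S). Also, $K$ multiplies the three lepton doublets by the same phase, since an exact lepton flavor symmetry conflicts with the observed mixing.

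A model *protects* $\Gamma$ if $\Gamma$ contributes to Eq. (1), and no diagram with fewer loops and a non-zero group factor can be built from the allowed vertices. A vertex counts as allowed whenever its multiplets can be contracted to an invariant. Protection is thus a statement about selection rules. It does not include the cancellations among identical fields behind the "special genuine" diagrams of Ref. [7].

**Theorem 1.** *Every diagram is protected by a model of type (S) in which $G$ is lepton number, broken by a single scalar $\sigma$ of lepton number $1/(12\ell-4)$.*

**Theorem 2.** *A proper diagram is protected by some model of type (D3) if and only if*

- *(a) no subdiagram containing a loop has exactly three legs, all of them scalar, and*
- *(b) if there is a fermion bridge, its two sides have the same number of loops.*

**Theorem 3.** *A proper diagram is protected by some model of type (D2) if and only if it has no closed fermion loop with three or four vertices.*

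The models we construct do more than the definition requires. No operator $LLHH(H^\dagger H)^n$, $n\ge0$, is generated with fewer than $\ell$ loops, and the $\ell$-loop amplitude is ultraviolet finite. The group $G$ is abelian, and all new fields are colorless singlets, doublets or triplets.

### 2.2 A lower bound on the loop order

We write all fermions as left-handed Weyl fields. Each new multiplet $X$ is a complex scalar or a Dirac fermion. We denote by $\bar X$ the conjugate scalar or the Dirac partner, and the mass term $\bar XX$ is always allowed.

If $\Gamma$ has a cubic vertex carrying both external Higgs legs, we call the third field at that vertex $\Delta$. We then delete the vertex and treat $\Delta$ as an external leg. The remaining graph is $\Gamma_0$. If there is no such vertex, we set $\Gamma_0=\Gamma$.

The *spectators* are the gauge bosons, the quarks, $H$, and, when present, $\sigma$ and this $\Delta$. All other fields are *active*. A vertex $v$ of $\Gamma_0$ has $d_v\in\{2,3,4\}$ active legs.

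We give each active field a real *weight* $w$, which plays a role similar to an $R$-charge. We require

$$w(X^\dagger)=w(\bar X)=1-w(X),\qquad w(e^c)=1-w(L).\tag{2}$$

The weight of a term in the Lagrangian is the sum of the weights of its active fields.

**Lemma 1.** *Suppose that every term containing an active field has weight at least 1. Then every connected diagram whose external legs are two $L$'s and any number of bosonic spectators has at least $1-2w(L)$ loops.*

*Proof.* Treat masses as two-leg vertices, so that each line joins a field to its conjugate. Delete all spectator lines and keep the component containing the open fermion line. That line is entirely active, because there are no colored scalars to turn a lepton into a quark.

Let the component have $V$ vertices and $E$ lines. Each line contributes 1 to the sum of the vertex weights, so $V\le E+2w(L)$. The component therefore has $E-V+1\ge1-2w(L)$ loops, and the full diagram has at least as many. ∎

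Vev insertions are spectator legs, so the bound holds to all orders in $\langle H\rangle$ and $\langle\sigma\rangle$.

### 2.3 Weights and lepton numbers for a given diagram

To obtain the bound $\ell$, we set $w(L)=(1-\ell)/2$. We assign a weight $w(h)$ to each end $h$ of each line of $\Gamma_0$, such that:

1. the weights of the two ends of a line add up to 1;
2. the weights at each vertex, external $L$'s included, add up to 1;
3. $w\in\mathbb Z$ for scalars and $w\in w(L)+\mathbb Z$ for fermions.

Such weights exist. Choose a spanning tree of $\Gamma_0$, and give the lines outside it any weights obeying conditions 1 and 3. Then remove the leaves of the tree one at a time. At a leaf all weights but one are known, and condition 2 fixes the last. That weight obeys condition 3, because a vertex has zero or two fermion legs and $2w(L)$ is an integer. At the final vertex condition 2 holds automatically, since the total of all weights is $E+2w(L)=V$.

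We also need a second set of numbers. Put $r(L)=1/3$, and $r(h)=1/d_v$ for an end $h$ at the vertex $v$. The one exception is a Yukawa vertex with an external $L$ and a spectator scalar, where we put $r(h)=2/3$. The $r$'s at each vertex then add up to 1.

For fields, $r$ obeys the same conjugation rules as $w$ in Eq. (2). Hence

$$q=r-w\tag{3}$$

changes sign under conjugation and is conserved at every vertex of $\Gamma$, with $q=0$ for all spectators except $\sigma$. Since $q(L)=-q(e^c)=(3\ell-1)/6$, the charge $q/q(L)$ is an extension of ordinary lepton number. We set $q(\sigma)=1/24$, which corresponds to lepton number $1/(12\ell-4)$.

**Lemma 2.** *Suppose that all active fields obey condition 3 and have $1/4\le r\le3/4$. Then every renormalizable term that conserves $q$ and contains an active field has weight at least 1.*

*Proof.* The term contains zero or two active fermions, so its weight is an integer. Let $s$ be the number of $\sigma$'s in it minus the number of $\sigma^\dagger$'s, so that $|s|\le3$. Conservation of $q$ gives

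$$\sum w=\sum r+\frac{s}{24}\ \ge\ \frac14-\frac18>0 .\tag{4}$$

A positive integer is at least 1. ∎

## 3 Conditions for a leading loop contribution

In each case below we specify the fields and show that the hypothesis of Lemma 1 holds. The gauge quantum numbers are assigned in Appendix A, where we also show that $\Gamma$ gives a non-zero contribution.

Finiteness then follows. Every counterterm is an allowed term, and a counterterm diagram of order $\ell$ would have fewer than $\ell$ loops. By Lemma 1 no such diagram exists.

### 3.1 Spontaneously broken lepton number

We prove Theorem 1 by placing a chain of messengers of Froggatt–Nielsen type [18] on each line. For a line of $\Gamma_0$ with ends $h$ and $h'$, let

$$k=24\,|1-r(h)-r(h')| .\tag{5}$$

This is an integer between 0 and 12. Introduce multiplets $X_0,\dots,X_k$, all with the gauge quantum numbers and the weight of $h$. Let $r(X_j)$ run from $r(h)$ to $1-r(h')$ in steps of $\pm1/24$, and define the lepton numbers by Eq. (3).

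Lepton number then allows the couplings

$$\bar X_jX_{j+1}\,\sigma\qquad\text{or}\qquad\bar X_jX_{j+1}\,\sigma^\dagger ,\tag{6}$$

depending on the sign of the step. It also allows each vertex of $\Gamma$, with $X_0$ at the end $h$ and $\bar X_k$ at the end $h'$. Once $\sigma$ takes a vev, the members of each chain mix and $\Gamma$ is generated.

The model consists of the SM, $\sigma$, the chains, and $\Delta$ if present, with all renormalizable terms that conserve lepton number. All values of $r$ lie in $[1/4,3/4]$. Lemmas 2 and 1 therefore exclude every contribution with fewer than $\ell$ loops.

The required vacuum exists. A term with exactly one active field cannot occur, since its weight and that of its conjugate would add up to 1. For sufficiently large masses, the active scalars thus have no tree-level vev. Vevs induced by loops are tadpole subdiagrams, which Lemma 1 already covers. This proves Theorem 1.

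The result is a singlet Majoron model [19] with no other imposed symmetry, and $\Gamma$ need not be proper.

### 3.2 Breaking by terms of dimension three or less

**Necessity.** Suppose that $\Gamma$ contributes and violates (a). At any fixed momenta, the amplitude of the offending subdiagram is a tensor with three scalar indices that is invariant under $K$ and the gauge group. For some momenta, its contraction with the rest of $\Gamma$ is non-zero. That tensor defines an allowed cubic coupling. Replacing the subdiagram by this coupling gives a diagram with fewer loops and a non-zero group factor. The one-loop case of this observation appears in Refs. [8, 10].

Now suppose that a fermion bridge separates sides with $\ell_1<\ell_2$ loops. The first side generates an invariant coupling $LHN$, where $N$ is a singlet or triplet of zero hypercharge. The group $K$ multiplies $LH$ by a phase. This phase is $\pm1$, because $(LH)^2$ is generated and hence is $K$-invariant. So $N$ also transforms by a sign, and Majorana masses are allowed for all fermions with its quantum numbers.

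Two copies of the first side can then be joined by an $\langle NN\rangle$ propagator. This gives a type-I or type-III diagram with $2\ell_1<\ell$ loops, so $\Gamma$ is not protected.

**Sufficiency.** On each line of $\Gamma_0$, keep only the two ends of the chain of Sec. 3.1. These are distinct multiplets $X$ and $X'$, both of weight $w(h)$, with $r(X)=r(h)$ and $r(X')=1-r(h')$. There is no field $\sigma$.

For the unbroken group we take $K=U(1)^\ell$, with one charge circulating in each loop. Explicitly, write the momentum of the oriented line $e$ as $\sum_i x_e^i\,p_i$ in terms of the loop momenta, and give $X$ and $X'$ the charges $x_e^i$. The SM fields are neutral. Charge flows along the lines of a diagram were also used in Ref. [6].

Let $G=U(1)_q\times K$. All vertices of $\Gamma$ are $G$-invariant, and the soft masses $\bar XX'$ connect the two ends of each line.

Terms of dimension four conserve $q$, so they have weight at least 1 by Lemma 2. The soft terms are found in Appendix B. Given (a), those with active fields are of three kinds:

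- Masses $\bar XX$, $\bar XX'$ and $\bar X'X'$ on a single line, and their conjugates. They have weight 1.
- Cubic vertices of $\Gamma_0$, possibly with $X$ and $X'$ interchanged on some legs, and their conjugates. They have weight 1 and $d_v-1\ge1$, respectively.
- Majorana masses for the fields on a fermion bridge.

For the last kind, sum condition 2 over one side of the bridge. If that side has $\ell_1$ loops, the bridge field $N$ attached to it has

$$w(N)=1-\ell_1-w(L)=\tfrac12+\tfrac12(\ell-2\ell_1).\tag{7}$$

By (b), this equals $1/2$. All fields on the bridge then have weight $1/2$, and the Majorana masses have weight 1. Lemma 1 applies, and Theorem 2 is proved.

Only finitely many renormalizable terms have to be forbidden, so $K$ can be replaced by a suitable $\mathbb Z_N$ subgroup.

### 3.3 Breaking by scalar masses

**Necessity.** A closed fermion loop involves only Yukawa couplings and fermion masses, which are $G$-invariant. If it has three or four vertices, its amplitude therefore defines an allowed cubic or quartic scalar coupling. Replacing the loop by this coupling lowers the loop number, as in Sec. 3.2.

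**Sufficiency.** In a proper diagram that satisfies the condition, every closed fermion loop has at least five vertices. Put one Dirac fermion on each fermion line, and two multiplets $X,X'$ on each scalar line of $\Gamma_0$. The weights and the group $K$ are as in Sec. 3.2.

Consider the phase rotations of the active multiplets that are vector-like on the Dirac fermions, flavor-blind on $L$, and opposite on $e^c$ and $L$. Let $G$ consist of all such rotations that leave the vertices of $\Gamma_0$ invariant. It contains $K$.

By Appendix B, the only soft terms with active fields are masses on a single scalar line, which have weight 1. It remains to treat the $G$-invariant terms.

For a term $M$, let $c(M)$ be the vector that counts each active multiplet minus its conjugate, with $e^c$ counted as $L^\dagger$. By the definition of $G$, the term is invariant exactly when

$$c(M)=\sum_v n_v\,c(v),\qquad n_v\in\mathbb Z .\tag{8}$$

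Let $M$ contain $d\ge1$ active fields, of which $a$ are scalars. The quantity $w-\frac12$ changes sign under conjugation, so its sum over the fields of $M$ is linear in $c(M)$. For the vertex $v$ this sum is $1-d_v/2$. The weight of $M$ is therefore $\frac d2-\frac12\sum_v n_v(d_v-2)$, and we must show that

$$\sum_v n_v(d_v-2)\le d-2 .\tag{9}$$

Let $a_v$ be the number of active scalar legs at $v$. Each active scalar multiplet occurs in only one vertex, so

$$\sum_v|n_v|\,a_v\le a .\tag{10}$$

Moreover, $d_v-2=a_v$ at a Yukawa vertex, and $d_v-2=a_v-2\ge0$ at a scalar vertex. There are four cases.

1. *$M$ has two active fermions.* Then $d-2=a$, and Eq. (9) follows from Eq. (10).
2. *$M$ has no active fermions, and $n_v\ne0$ at some scalar vertex.* Then $d=a$, and the left side of Eq. (9) is at most $a-2$.
3. *$M$ has no active fermions, and all $n_v$ vanish.* Then the active fields come in conjugate pairs, so $d\ge2$.
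4. *$M$ has no active fermions, and $n\neq0$ is supported on Yukawa vertices.* We show that no such term is renormalizable.

In the last case the fermion components of $c(M)$ vanish. So $n$ is constant along each fermion line, and zero along the open one. It is thus non-zero on a closed fermion loop $C$ with $m\ge5$ scalar legs.

Let $b\le2$ of these legs be spectators, so that at least three are active. Since $a\le4$, Eq. (10) shows that $C$ is the only such loop and that $|n|=1$ on it. The active fields of $M$ are then exactly the $m-b$ active legs of $C$, or their conjugates.

If $b=1$, these fields carry non-zero hypercharge, so $M$ also contains a spectator scalar. If $b=2$, both spectator legs are $H$ and the model has no spectator $\Delta$, so $M$ must contain two Higgs fields. For every $b$, the term has at least $m\ge5$ scalars and is not renormalizable.

Equation (9) therefore holds for all allowed terms. Lemma 1 applies, and Theorem 3 is proved.

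## 4 Loop extensions of the seesaws at one loop

Table 1 applies the theorems to the twelve diagrams of Ref. [4], in the notation used there. The negative entries cannot be evaded by using identical fields. In those diagrams all legs of the loop carry zero momentum, so the induced coupling has the same permutation symmetry as the tree-level one.

| Diagram | Category in Ref. [4] | (S) | (D3) | (D2) |
|---|---|---|---|---|
| T1-i, T1-ii, T1-iii, T3 | irreducible | ✓ | ✓ | ✓ |
| T4-2-i | finite | ✓ | ✓ | ✓ |
| T4-2-ii | divergent | ✓ | ✓ | ✓ |
| T4-3-i | finite | ✓ | fails (b) | ✓ |
| T4-3-ii | divergent | ✓ | fails (b) | ✓ |
| T4-1-ii | finite | ✓ | fails (a) | ✓ |
| T5, T6 | divergent | ✓ | fails (a) | ✓ |
| T4-1-i | divergent | ✓ | fails (a) | fermion triangle |

*Table 1: One-loop diagrams that can be protected by each type of breaking.*

Whether a diagram was classified as finite or divergent does not decide whether it can be leading. The finite diagram T4-3-i, for example, is never protected in case (D3). Models that realize it with one explicit Majorana mass [4, 5] leave out another Majorana mass that the unbroken symmetry allows. Condition (b) can first be met at two loops, as in the radiative type-I seesaw [12, 13].

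The general constructions are not minimal, and we give two smaller models for "divergent" diagrams. We use $Y=2(Q-I_3)$ and label scalars and fermions by $S$ and $F$. Both models contain a triplet $\Delta\sim3^S_{-2}$ of lepton number 2, with a Yukawa coupling to $LL$, and an exact $\mathbb Z_2$.

**T5 with scalar-mass breaking.** Add two $\mathbb Z_2$-odd doublets $\eta_{1,2}\sim2^S_1$ with lepton numbers $0$ and $-1$. For the neutral components, the relevant terms are

$$V\supset\mu\,\Delta^0(\eta_2^0)^2+\tfrac{\lambda}{2}(\eta_1^{0*}H^0)^2+m_{12}^2\,\eta_2^{0*}\eta_1^0+\text{h.c.}\tag{11}$$

Only $m_{12}^2$, which we take real, breaks lepton number. The $\mathbb Z_2$-even sector conserves it, so there is no tree-level neutrino mass.

Let $m_{1,2}^2$ be the mass eigenvalues of the doublets. The Euclidean propagator from $\eta_1$ to $\eta_2$ is $-m_{12}^2/[(p^2+m_1^2)(p^2+m_2^2)]$. Two such propagators generate the term $\mu_\Delta\Delta^0(H^0)^2$, with

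$$\mu_\Delta=-\frac{\mu\lambda\,m_{12}^4}{16\pi^2}\left[\frac{m_1^2+m_2^2}{(m_1^2-m_2^2)^3}\ln\frac{m_1^2}{m_2^2}-\frac{2}{(m_1^2-m_2^2)^2}\right].\tag{12}$$

In the mass basis, this is the bubble function $I_2$ of Ref. [4] in the combination $I_2(m_1^2,m_1^2)-2I_2(m_1^2,m_2^2)+I_2(m_2^2,m_2^2)$. The poles cancel in this sum.

**T4-1-i with spontaneous breaking.** Add $\mathbb Z_2$-odd Weyl fermions $\psi\sim2^F_{-1}$, $\psi'\sim2^F_{1}$ and $\Psi\sim1^F_0$, with lepton numbers $1$, $-\frac13$ and $\frac13$. Add also an even singlet $\sigma$ of lepton number $-\frac23$. The allowed Yukawa couplings of the odd fermions are

$$\psi\psi\Delta^\dagger,\qquad\psi'\Psi H^\dagger,\qquad\sigma\psi\psi',\qquad\sigma\Psi\Psi .\tag{13}$$

The triplet can couple to $HH$ only through $\Delta HH\sigma^3$, which has dimension six. The triangle generates this operator with a finite coefficient proportional to $M_\psi^2M_\Psi\,I_3(M_\psi^2,M_\psi^2,M_\Psi^2)$, where $I_3$ is the convergent triangle function of Ref. [4]. The chirality structures responsible for the divergence are forbidden.

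A similar fermion content appears in Ref. [9], and a singlet of lepton number $-\frac23$ was suggested in Ref. [8].

## 5 Summary and conclusions

We have extended the classification of Ref. [4] to all loop orders for models in which a broken symmetry removes the lower-order contributions. Our results are as follows:

- With spontaneously broken lepton number, the form of a diagram imposes no restriction. One singlet and at most thirteen multiplets per line suffice. This covers the diagrams discarded as infinite in Refs. [4, 6, 7], and in particular all 3269 three-loop topologies.
- With general soft terms of dimension three or less, a proper diagram has exactly two possible obstructions. They are a loop subdiagram with three scalar legs and a fermion bridge that divides the loops unequally.
- With soft scalar masses alone, the only obstruction is a closed fermion loop with three or four vertices.

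At one loop, all five divergent diagrams can be leading once the symmetry is broken, and Majorana fermions in the loop are not required. T4-1-i is the only diagram that neither type of explicit breaking can protect.

These statements concern the loop order. Other diagrams with $\ell$ loops may accompany the chosen one, and we have not studied the size of the neutrino mass or the phenomenology of the models. Vector mediators are not included. Beyond one loop, cancellations among identical fields may rescue some diagrams that Theorems 2 and 3 exclude at the level of selection rules.

## Appendix A: Field assignments and neutrino mass

**Gauge quantum numbers.** Choose a spanning tree of $\Gamma$, and keep the part that connects the four external legs. There are two possibilities.

- It contains two paths with no common line, each joining an $L$ to an $H$. We put doublets with $|Y|=1$ on these paths and contract the $SU(2)$ indices along each of them.
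- The two $L$'s meet at one vertex, the two $H$'s meet at another, and a path joins these vertices. We put doublets with $|Y|=1$ on the four outer branches and triplets with $|Y|=2$ on the middle path.

All other lines are singlets with $Y=0$. Every vertex is then gauge invariant. The group factor is that of the type-I or type-II seesaw, and so is non-zero. A bridge of a proper diagram carries $1^F_0$ or $3^S_{\pm2}$.

**Non-vanishing of the amplitude.** Each vertex of $\Gamma$ and each mixing term has an independent coupling. For the fermionic ones, select the structure built from two left-handed fields. Consider the part of the $\ell$-loop amplitude that is linear in each selected coupling and contains no other coupling.

Each new multiplet occurs in these terms once as $X$ and once as $\bar X$. The Wick contraction is therefore unique up to permutations of the external legs. Every fermion propagator is of mass type, $M/(p^2+M^2)$. At zero external momenta, and up to a non-zero numerical factor, this part of $c_{\alpha\beta}$ is

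$$F_{\alpha\beta}\;\prod g\;\prod_{\rm fermions}M_f\int\prod_{i=1}^{\ell}\frac{d^4p_i}{(2\pi)^4}\prod_{j}\frac1{P_j^2+m_j^2}.\tag{14}$$

The last product runs over all propagators, with Euclidean momenta $P_j$. The flavor factor is $F_{\alpha\beta}=y_\alpha y'_\beta+y'_\alpha y_\beta$, or a symmetric Yukawa matrix if both $L$'s meet at one vertex. The $g$'s are the remaining couplings, including factors of $\langle\sigma\rangle$.

The integrand is positive. If the integral converges, Eq. (14) is non-zero, and so is the full amplitude for generic parameters.

**Convergence.** A Euclidean integral with massive propagators converges absolutely if every subgraph containing a loop has a negative superficial degree of divergence $\omega$ [20].

In the model of Sec. 3.1, every cycle of $\Gamma_0$ passes through a vertex with $d_v\ge3$. Otherwise it would be disconnected from the external leptons. A line of the cycle at that vertex has $k\ge24(1-\frac13-\frac12)=4$, so it falls at least as fast as $P^{-10}$.

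Removing all lines with $k\ge4$ thus leaves no cycle. A subgraph with $\ell'$ loops contains at least $\ell'$ such lines, and $\omega\le4\ell'-10\ell'<0$.

In the models of Secs. 3.2 and 3.3, scalar lines fall as $P^{-4}$ and fermion lines at least as $P^{-2}$. For a subgraph with $B$ scalar legs, $F$ fermion legs, $E_S$ scalar lines and $E_F$ fermion lines, standard power counting gives

$$\omega\le4-B-\tfrac32F-2E_S-E_F .\tag{15}$$

In a proper diagram $B+F\ge3$, and every loop has at least two lines. Hence $\omega\le-1$.

## Appendix B: Soft terms allowed by the loop charges

Let $\Gamma$ be proper, with $K$ as in Sec. 3.2. We find all invariant bilinear terms and, assuming (a), all invariant cubic scalar terms.

The fields on a line are $K$-neutral exactly when the line is a bridge. The neutral scalars are thus $H$ and the triplets on a scalar bridge. All of them have $Y\neq0$, so there are no linear terms.

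For a given term and each line $e$ other than the bridge, let $c_e$ count the fields $X,X'$ of that line minus their conjugates. Set $c_e=0$ on the bridge. Invariance under $K$ says that $c$ is orthogonal to every cycle. Hence $c_e=n_u-n_v$ for each line $e=(u,v)$, with integers $n_v$.

The level sets of $n$ decompose $c$ into cuts, whose sizes add up to $\sum_e|c_e|\le3$. These cuts avoid the bridge, so each has at least two lines. Therefore either $c=0$, or $c$ is a single cut with two or three lines.

In the second case both sides of the cut are connected, since each connected piece needs at least two cut lines. The $K$-charged fields of the term carry hypercharge $\pm(N_L-N_H)$, where $N_L$ and $N_H$ count the external legs on one side. The cut contains zero or two fermion lines, so $N_L$ is even. There are three cases.

1. **$c=0$.** If the term has charged fields, they form a mass term on one line. No third scalar can be added, as it would need $Y=0$. If all fields are neutral, gauge invariance leaves $H^\dagger H$, masses on the bridge, and the coupling of a bridge triplet to $HH$. The masses on a fermion bridge include Majorana masses. Under (a), the $HH$ side of a scalar bridge is a single vertex, so the triplet is the spectator $\Delta$ and its coupling to $HH$ has no active field.

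2. **$c$ is a cut, and the term has no neutral field.** Hypercharge requires $N_L=N_H$, so one side has no external legs. For a cut with two lines, this contradicts properness. For a cut with three scalar lines, (a) implies that this side has no loop. It is then a single cubic vertex of $\Gamma_0$.

3. **$c$ is a cut with two scalar lines, and the third field is a neutral scalar.** If that field is $H$ or $H^\dagger$, the cut separates $H|LLH$. The first side has three scalar legs, so by (a) it is a single vertex. If the field is $\Delta$ or $\Delta^\dagger$, the cut separates $HH|LL$. Removing the vertex $\Delta HH$ from the first side leaves a subdiagram with three scalar legs, which is again a single vertex.

In cases 2 and 3, the term is that vertex or its conjugate, up to interchanges of $X$ and $X'$. This gives the list used in Sec. 3.2. The statement about bilinear terms does not use (a), and is the one needed in Sec. 3.3.
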